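\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title[Orthogonality of super-Jack polynomials from triangularity]{Orthogonality of super-Jack polynomials from the triangularity of their Gram matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, valid for all $\theta>0$, of the orthogonality relations and norm formulae of Atai, Halln\"as and Langmann for the super-Jack polynomials $SP_\lambda((z_1,\ldots,z_n),(w_1,\ldots,w_m);\theta)$. A series expansion of the weight function, combined with the Pieri rule, shows that the Gram matrix is triangular and gives its diagonal entries. The eigenvalue of the second order deformed Calogero-Moser-Sutherland operator increases strictly along the underlying partial order, so one integration by parts removes all other entries. The proof needs no higher order quantum integrals, $q$-deformation, analytic continuation or asymptotics, and it quotes only classical facts about ordinary Jack polynomials.
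\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Jack polynomials $P_\lambda(z;\theta)$, $z=(z_1,\ldots,z_n)$, are a one-parameter family of symmetric polynomials that includes the Schur polynomials \cite{Jac70,Sta89,Mac95}. (Our $\theta$ is $1/\alpha$ in the notation of \cite{Sta89,Mac95}.) For $\theta>0$, Macdonald showed that they are orthogonal, with explicit norms, for the weight function
$$
\Delta_n(z;\theta)=\prod_{1\leq j<k\leq n}\big[(1-z_j/z_k)(1-z_k/z_j)\big]^\theta ,
$$
which is non-negative on each torus $T^n_\xi=\{z\in\C^n:|z_1|=\cdots=|z_n|=\xi\}$.

The super-Jack polynomials $SP_\lambda(z,w;\theta)$ of Kerov, Okounkov and Olshanski \cite{KOO98} depend on a second set of variables $w=(w_1,\ldots,w_m)$. They are eigenfunctions of the deformed Calogero-Moser-Sutherland (CMS) operator studied by Chalykh, Feigin and Veselov \cite{CFV98}, Sergeev \cite{Ser02}, and Sergeev and Veselov \cite{SV04,SV05}. Atai, Halln\"as and Langmann \cite{AHL19} discovered that they are orthogonal on $T^n_\xi\times T^m_{\xi'}$, $\xi\neq\xi'$, for the complex weight function
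\begin{equation}\label{Delnm}
\Delta_{n,m}(z,w;\theta)=\frac{\Delta_n(z;\theta)\Delta_m(w;1/\theta)}{\prod_{j=1}^n\prod_{k=1}^m(1-z_j/w_k)(1-w_k/z_j)},
\end{equation}
and they computed the norms. Their result is Theorem \ref{Thm:orth} below, and our purpose is to give a simpler proof of it.

The proof in \cite{AHL19} uses the whole family of quantum integrals from \cite{SV04}. Each integral is shown to be symmetric, with the help of \cite{SV15}, and orthogonality then follows because the joint spectrum separates partitions \cite{SV05}. The norms require a separate argument: Carlson's theorem gives independence of the radii, after which the limit $\xi'\to\infty$ is evaluated using skew Jack polynomials. The same authors later treated the super-Macdonald polynomials \cite{AHL21}. They pointed out that this case is simpler, since the weight is meromorphic and one difference operator separates the eigenfunctions. That offers a second route to the theorem, in which one develops the difference case first and then lets $q\to1$. (The orthogonality relations in \cite{Hal24} concern a different bilinear form.)

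At first sight the second order CMS operator cannot suffice. For instance, the partitions $(4,4,1)$ and $(5,2,2)$ have the same eigenvalue for every $\theta$, and both have non-zero norm when $n=m=2$. Our observation is that such pairs are orthogonal for a combinatorial reason. We show that
\begin{quote}
\emph{for $\xi<\xi'$, the product of $SP_\lambda$ and $SP_\mu$ vanishes unless $\mu$ arises from $\lambda$ by moving boxes from below the rectangle $(m^n)$ to the right of it.}
\end{quote}
Every such move raises the second order eigenvalue, and orthogonality follows. When $\lambda=\mu$, the same computation leaves at most one term, which is the norm.

Several ingredients are borrowed. Combining triangularity with one operator that separates comparable partitions is a classical device in the theory of Jack polynomials \cite{Sta89,Mac95}. The factorisation \eqref{fact} of the weight, and the fact that the norm comes from two extreme terms of $SP_\lambda$, appear in \cite{AHL19}. A remark there also suggests a series expansion to obtain independence of the radii. Lemmas \ref{Lemma:exp} and \ref{Lemma:eig} and Proposition \ref{Prop:sym} are known in substance, and we prove them from scratch. What is new, as far as we know, is the triangularity in Lemma \ref{Lemma:tri} and its use in place of the higher integrals.

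Section \ref{sec2} lists the facts about Jack polynomials that we quote and derives two properties of the super-Jack polynomials. The theorem is stated and proved in Section \ref{sec3}, and Section \ref{sec4} closes with two comments.

\section{Jack and super-Jack polynomials}\label{sec2}
Throughout, $\theta>0$ and $n,m\geq0$ are integers. Notation for partitions is that of \cite{Mac95}. In particular, $\lambda'$ is the conjugate of $\lambda$, $\ell(\lambda)=\lambda'_1$ is its length, $|\lambda|$ is the sum of its parts, $(\mu+\nu)_j=\mu_j+\nu_j$, and $(j,k)\in\lambda$ means $1\leq k\leq\lambda_j$.

\subsection{Jack polynomials}
Let $\Lambda=\C[p_1,p_2,\ldots]$ be the algebra of symmetric functions, where $p_r$ is the $r$th power sum. The Jack functions $P_\lambda(\theta)$ form a basis of $\Lambda$. Each is homogeneous of degree $|\lambda|$, and equals the monomial function $m_\lambda$ plus a real linear combination of the $m_\mu$ with $\mu<\lambda$ in the dominance order. In $n$ variables, those with $\ell(\lambda)\leq n$ form a basis of the symmetric polynomials and the others vanish. We put
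$$
Q_\lambda(\theta)=b_\lambda(\theta)P_\lambda(\theta),\qquad
b_\lambda(\theta)=\prod_{(j,k)\in\lambda}\frac{\lambda_j-k+\theta(\lambda'_k-j+1)}{\lambda_j-k+1+\theta(\lambda'_k-j)}>0,
$$
and define $f^\lambda_{\mu\nu}(\theta)$ by $P_\mu(\theta)P_\nu(\theta)=\sum_\lambda f^\lambda_{\mu\nu}(\theta)P_\lambda(\theta)$. The following facts are in Sections VI.4--VI.7 and VI.10 of \cite{Mac95}; for (J4), see also \cite[Theorem 3.1]{Sta89}.

\smallskip\noindent
(J1) \emph{Cauchy identities.} For two sets of variables $u$ and $y$,
\begin{align*}
\sum_\lambda P_\lambda(u;\theta)Q_\lambda(y;\theta)&=\exp\Big(\theta\sum_{r\geq1}\frac{p_r(u)p_r(y)}{r}\Big),\\
\sum_\lambda(-1)^{|\lambda|}P_\lambda(u;1/\theta)P_{\lambda'}(y;\theta)&=\exp\Big(-\sum_{r\geq1}\frac{p_r(u)p_r(y)}{r}\Big).
\end{align*}

\noindent
(J2) \emph{Duality.} We have
$$
b_{\lambda'}(1/\theta)=\frac1{b_\lambda(\theta)},\qquad
f^\lambda_{\mu\nu}(\theta)=\frac{b_\lambda(\theta)}{b_\mu(\theta)b_\nu(\theta)}f^{\lambda'}_{\mu'\nu'}(1/\theta).
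$$

\noindent
(J3) \emph{Pieri rule.} The product of $P_\mu$ and an elementary symmetric function is a linear combination of $P_\lambda$ with $\lambda_j-\mu_j\in\{0,1\}$ for all $j$. In $n$ variables, $z_1\cdots z_nP_\mu=P_{\mu+(1^n)}$ for $\ell(\mu)\leq n$.

\smallskip\noindent
(J4) \emph{Eigenvalue equation.} For $\ell(\lambda)\leq n$, the polynomial $P_\lambda(z;\theta)$ is an eigenfunction of
$$
\sum_{j=1}^n\Big(z_j\frac{\partial}{\partial z_j}\Big)^2+\theta\sum_{j\neq l}\frac{z_j+z_l}{z_j-z_l}\,z_j\frac{\partial}{\partial z_j}
$$
with eigenvalue $\sum_j\big(\lambda_j^2+\theta(n+1-2j)\lambda_j\big)$.

\smallskip\noindent
(J5) \emph{Orthogonality.} Let $d\omega_n(z)=\prod_j dz_j/(2\pi iz_j)$ and
$$
\langle f,g\rangle'_{n,\theta}=\frac1{n!}\int_{T_1^n}f(z)\overline{g(z)}\Delta_n(z;\theta)\,d\omega_n(z).
$$
For $\ell(\lambda),\ell(\mu)\leq n$, we have $\langle P_\lambda,P_\mu\rangle'_{n,\theta}=\delta_{\lambda\mu}N_n(\lambda;\theta)$, where
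$$
N_n(\lambda;\theta)=\prod_{1\leq j<k\leq n}\frac{\Gamma(\lambda_j-\lambda_k+\theta(k-j+1))\,\Gamma(\lambda_j-\lambda_k+\theta(k-j-1)+1)}{\Gamma(\lambda_j-\lambda_k+\theta(k-j))\,\Gamma(\lambda_j-\lambda_k+\theta(k-j)+1)}>0.
$$

We record three simple consequences. First, comparing leading monomials gives
\begin{equation}\label{top}
f^{\mu+\nu}_{\mu\nu}=1.
\end{equation}
Second, $P_\nu$ involves only the $m_\rho$ with $\rho_1\leq\nu_1$, and each of these is a polynomial of degree at most $\nu_1$ in the elementary symmetric functions \cite[Section I.2]{Mac95}. Hence (J3) gives
\begin{equation}\label{window}
f^\lambda_{\mu\nu}\neq0\quad\Longrightarrow\quad \mu_j\leq\lambda_j\leq\mu_j+\nu_1\ \text{ for all } j.
\end{equation}
Third, for homogeneous symmetric polynomials $f,g$ with real coefficients,
\begin{equation}\label{scale}
\frac1{n!}\int_{T_\xi^n}f(z)g(z^{-1})\Delta_n(z;\theta)\,d\omega_n(z)=\langle f,g\rangle'_{n,\theta}\qquad(\xi>0),
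\end{equation}
where $z^{-1}=(1/z_1,\ldots,1/z_n)$. Indeed, rescaling $z$ produces the factor $\xi^{\deg f-\deg g}$, and the right-hand side vanishes when the degrees differ.

\subsection{The super-Jack polynomials}
Write $x=(x_1,\ldots,x_{n+m})=(z,w)$, and set $\kappa_j=1$ for $j\leq n$ and $\kappa_j=-1/\theta$ for $j>n$. The deformed power sums are
$$
\pi_r=\sum_{j=1}^{n+m}\kappa_jx_j^r=p_r(z)-\frac1\theta p_r(w)\quad(r\geq1),\qquad \pi_0=n-\frac m\theta .
$$
Let $\varphi_{n,m}:\Lambda\to\C[z,w]$ be the homomorphism with $p_r\mapsto\pi_r$ for $r\geq1$. The super-Jack polynomials are defined by
$$
SP_\lambda(z,w;\theta)=\varphi_{n,m}\big(P_\lambda(\theta)\big).
$$
Thus $SP_\lambda$ is homogeneous of degree $|\lambda|$ and has real coefficients.

Let $H_{n,m}$ be the set of partitions with $\lambda_{n+1}\leq m$. If $\lambda\in H_{n,m}$ contains $(m^n)$, its parts to the east and south of this rectangle are described by
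$$
e(\lambda)=(\lambda_1-m,\ldots,\lambda_n-m),\qquad s(\lambda)=(\lambda'_1-n,\ldots,\lambda'_m-n).
$$

The next lemma is a version of an expansion found in \cite{SV05,Hal07,AHL19}, arranged so that $z$ and $w$ play symmetric roles.

\begin{lemma}\label{Lemma:exp}
For every partition $\lambda$,
\begin{equation}\label{exp}
SP_\lambda(z,w;\theta)=\sum_{\ell(\alpha)\leq n,\ \ell(\beta)\leq m}c^\lambda_{\alpha\beta}\,P_\alpha(z;\theta)P_\beta(w;1/\theta)
\end{equation}
with real coefficients $c^\lambda_{\alpha\beta}$ that vanish unless
\begin{equation}\label{supp}
\alpha_j\leq\lambda_j\leq\alpha_j+m,\qquad \beta_k\leq\lambda'_k\leq\beta_k+n\qquad\text{for all }j,k.
\end{equation}
In particular, $SP_\lambda=0$ for $\lambda\notin H_{n,m}$. If $(m^n)\subseteq\lambda\in H_{n,m}$, then, with $e=e(\lambda)$ and $s=s(\lambda)$,
\begin{equation}\label{extreme}
c^\lambda_{e,\,s+(n^m)}=(-1)^{|s|+nm}\frac{b_e(\theta)}{b_\lambda(\theta)},\qquad
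c^\lambda_{e+(m^n),\,s}=(-1)^{|s|}b_s(1/\theta).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\varphi_{n,m}$ to the variables $u$ in the first identity in (J1). Its right-hand side becomes the product of the two exponentials in (J1), taken at $u=z$ and $u=w$ respectively. Therefore
$$
\sum_\lambda SP_\lambda(z,w;\theta)Q_\lambda(y;\theta)=\sum_{\alpha,\beta}(-1)^{|\beta|}P_\alpha(z;\theta)P_\beta(w;1/\theta)\,Q_\alpha(y;\theta)P_{\beta'}(y;\theta).
$$
Comparing coefficients of $Q_\lambda(y;\theta)$ gives \eqref{exp} with
$$
c^\lambda_{\alpha\beta}=(-1)^{|\beta|}\frac{b_\alpha(\theta)}{b_\lambda(\theta)}f^\lambda_{\alpha\beta'}(\theta)=(-1)^{|\beta|}b_\beta(1/\theta)f^{\lambda'}_{\beta\alpha'}(1/\theta),
$$
where the second equality is (J2). Since $\beta'_1\leq m$ and $\alpha'_1\leq n$, applying \eqref{window} to these two expressions gives \eqref{supp}. Taking $j=n+1$ there shows that $SP_\lambda=0$ outside $H_{n,m}$. Finally, \eqref{extreme} follows from the same two expressions and \eqref{top}, because $\lambda=e+(s+(n^m))'$ and $\lambda'=s+(e+(m^n))'$.
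\end{proof}

\subsection{The deformed Calogero-Moser-Sutherland operator}
With $D_j=x_j\partial/\partial x_j$, the only operator we need is
\begin{equation}\label{L}
\cL=\sum_{j=1}^{n+m}\kappa_j^{-1}D_j^2+\theta\sum_{j\neq l}\kappa_l\frac{x_j+x_l}{x_j-x_l}D_j .
\end{equation}
For $m=0$ it is the operator in (J4). The following eigenvalue equation is due to Sergeev \cite{Ser02}. We verify it by passing to power sums, in the spirit of \cite{Sta89,SV05}.

\begin{lemma}\label{Lemma:eig}
We have $\cL\,SP_\lambda=E_\lambda SP_\lambda$, where
\begin{equation}\label{E}
E_\lambda=2\sum_{(j,k)\in\lambda}(k-\theta j)+(\theta n-m+\theta-1)|\lambda|.
\end{equation}
\end{lemma}

\begin{proof}
Let $r,t\geq1$. Since $D_j\pi_r=r\kappa_jx_j^r$, we have $\sum_j\kappa_j^{-1}(D_j\pi_r)(D_j\pi_t)=rt\,\pi_{r+t}$. Pairing the terms $(j,l)$ and $(l,j)$ in \eqref{L}, and using
$$
\frac{(x_j+x_l)(x_j^r-x_l^r)}{x_j-x_l}=\sum_{a=0}^{r-1}\big(x_j^ax_l^{r-a}+x_l^ax_j^{r-a}\big),
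$$
we also find
$$
\cL\pi_r=r^2\sum_jx_j^r+\theta r\sum_{j\neq l}\kappa_j\kappa_l\sum_{a=0}^{r-1}x_j^ax_l^{r-a}
=r^2\sum_j(1-\theta\kappa_j^2)x_j^r+\theta r\sum_{a=0}^{r-1}\pi_a\pi_{r-a}.
$$
Both values of $\kappa_j$ satisfy $1-\theta\kappa_j^2=(1-\theta)\kappa_j$, so the first term on the right is $(1-\theta)r^2\pi_r$. The term with $a=0$ is $(\theta n-m)r\pi_r$. By the chain rule, every homogeneous $F\in\Lambda$ of degree $d$ therefore satisfies
\begin{equation}\label{intertw}
\cL\,\varphi_{n,m}(F)=\varphi_{n,m}\big(\cD F+(\theta n-m)\,d\,F\big),
\end{equation}
where the degree-preserving operator
$$
\cD=\sum_{r,t\geq1}rt\,p_{r+t}\frac{\partial^2}{\partial p_r\partial p_t}+\sum_{r\geq1}\Big((1-\theta)r^2p_r+\theta r\sum_{a=1}^{r-1}p_ap_{r-a}\Big)\frac{\partial}{\partial p_r}
$$
does not depend on $n$ or $m$. Take first $m=0$ and $n\geq|\lambda|$. Then $\varphi_{n,0}$ is injective in degree $|\lambda|$, and (J4) shows that $P_\lambda$ is an eigenfunction of $\cD$ with eigenvalue
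$$
\sum_j\big(\lambda_j^2+\theta(1-2j)\lambda_j\big)=2\sum_{(j,k)\in\lambda}(k-\theta j)+(\theta-1)|\lambda|.
$$
Now take $F=P_\lambda$ in \eqref{intertw} for arbitrary $n$ and $m$.
\end{proof}

\section{Orthogonality and norms}\label{sec3}
We work with the product introduced in \cite{AHL19}.

\begin{definition}
Fix radii $0<\xi<\xi'$. For $f,g\in\C[z,w]$, let
\begin{equation}\label{prod}
\langle f,g\rangle'_{n,m,\theta}=\frac1{n!\,m!}\int_{T_\xi^n}d\omega_n(z)\int_{T_{\xi'}^m}d\omega_m(w)\,\Delta_{n,m}(z,w;\theta)f(z,w)g^*(z,w),
\end{equation}
where $g^*(z,w)=\overline{g(\bar z^{-1},\bar w^{-1})}$. The Gram matrix of the super-Jack polynomials is
$$
G_{\lambda\mu}=\langle SP_\lambda,SP_\mu\rangle'_{n,m,\theta},\qquad\lambda,\mu\in H_{n,m}.
$$
\end{definition}

Note that $SP_\mu^*(x)=SP_\mu(x^{-1})$, since the coefficients are real. The following lemma is the main step.

\begin{lemma}\label{Lemma:tri}
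The entry $G_{\lambda\mu}$ vanishes unless $|\lambda|=|\mu|$ and
\begin{equation}\label{order}
\max(\lambda_j,m)\leq\mu_j\quad(1\leq j\leq n),\qquad \max(\mu'_k,n)\leq\lambda'_k\quad(1\leq k\leq m).
\end{equation}
If $(m^n)\subseteq\lambda$, then, with $e=e(\lambda)$ and $s=s(\lambda)$,
\begin{equation}\label{diag}
G_{\lambda\lambda}=(-1)^{nm}\,c^\lambda_{e,\,s+(n^m)}\,c^\lambda_{e+(m^n),\,s}\,N_n(e;\theta)N_m(s;1/\theta).
\end{equation}
\end{lemma}

\begin{proof}
The rotation $x\mapsto\zeta x$, $|\zeta|=1$, multiplies the integrand by $\zeta^{|\lambda|-|\mu|}$. Hence $G_{\lambda\mu}=0$ unless $|\lambda|=|\mu|$. Next, we rewrite \eqref{Delnm} as
\begin{equation}\label{fact}
\Delta_{n,m}=(-1)^{nm}\Delta_n(z;\theta)\Delta_m(w;1/\theta)\frac{(z_1\cdots z_n)^m}{(w_1\cdots w_m)^n}\prod_{j,k}(1-z_j/w_k)^{-2}.
\end{equation}
The last product is a power series in the ratios $z_j/w_k$, symmetric in $z$ and in $w$. It thus has the form
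$$
\prod_{j,k}(1-z_j/w_k)^{-2}=\sum_{d\geq0}\ \sum_{|\sigma|=|\tau|=d}a_{\sigma\tau}P_\sigma(z;\theta)P_\tau(w^{-1};1/\theta),\qquad a_{\emptyset\emptyset}=1,
$$
where $\ell(\sigma)\leq n$ and $\ell(\tau)\leq m$. Because $\xi<\xi'$, the sum over $d$ converges uniformly on the domain of integration.

Insert this series in \eqref{prod}, together with \eqref{exp} for $SP_\lambda$ and $SP_\mu$, and absorb the monomials in \eqref{fact} by (J3). In each term the integrals over $z$ and $w$ separate, and \eqref{scale} gives
\begin{equation}\label{Gram}
G_{\lambda\mu}=(-1)^{nm}\sum c^\lambda_{\alpha\beta}\,c^\mu_{\tilde\alpha\tilde\beta}\,a_{\sigma\tau}\,
\big\langle P_\sigma P_{\alpha+(m^n)},P_{\tilde\alpha}\big\rangle'_{n,\theta}\,
\big\langle P_\beta,P_\tau P_{\tilde\beta+(n^m)}\big\rangle'_{m,1/\theta}.
\end{equation}
The sum is over $\alpha,\tilde\alpha,\sigma$ of length at most $n$ and $\beta,\tilde\beta,\tau$ of length at most $m$.

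Consider a non-zero term. By (J5) and \eqref{window}, it has $\alpha+(m^n)\subseteq\tilde\alpha$ and $\tilde\beta+(n^m)\subseteq\beta$. Combining this with \eqref{supp}, we obtain
\begin{equation}\label{chains}
\begin{aligned}
\max(\lambda_j,m)&\leq\alpha_j+m\leq\tilde\alpha_j\leq\mu_j&&(1\leq j\leq n),\\
\max(\mu'_k,n)&\leq\tilde\beta_k+n\leq\beta_k\leq\lambda'_k&&(1\leq k\leq m).
\end{aligned}
\end{equation}
This proves \eqref{order}.

If $\lambda=\mu\supseteq(m^n)$, every inequality in \eqref{chains} is an equality, so that
$$
\alpha=e,\qquad\tilde\alpha=e+(m^n),\qquad\tilde\beta=s,\qquad\beta=s+(n^m).
$$
Comparing degrees then forces $\sigma=\tau=\emptyset$. The one remaining term of \eqref{Gram} equals \eqref{diag}, since $N_n$ and $N_m$ depend only on differences of parts.
\end{proof}

We also need the symmetry of $\cL$, which is the second order case of \cite[Proposition 3.1]{AHL19}. At this order it is just Green's identity.

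\begin{proposition}\label{Prop:sym}
For all $\lambda,\mu\in H_{n,m}$, we have $(E_\lambda-E_\mu)G_{\lambda\mu}=0$.
\end{proposition}

\begin{proof}
Parametrise the domain of integration by $x_j=|x_j|e^{it_j}$, so that $D_j=-i\partial/\partial t_j$. Write
$$
\Delta=\Delta_{n,m}=\prod_{j<l}\big[(1-x_j/x_l)(1-x_l/x_j)\big]^{\theta\kappa_j\kappa_l}.
$$
Where the $x_j$ are distinct,
$$
\frac{D_j\Delta}{\Delta}=\theta\kappa_j\sum_{l\neq j}\kappa_l\frac{x_j+x_l}{x_j-x_l},\qquad\text{and hence}\qquad
\Delta\,\cL f=\sum_j\kappa_j^{-1}D_j(\Delta\,D_jf).
$$
Take $f=SP_\lambda(x)$ and $g=SP_\mu(x^{-1})$. The operator \eqref{L} is invariant under $x\mapsto x^{-1}$, so Lemma \ref{Lemma:eig} gives $\cL f=E_\lambda f$ and $\cL g=E_\mu g$. Therefore
$$
(E_\lambda-E_\mu)\,\Delta fg=\sum_j\kappa_j^{-1}D_j\big[\Delta\,(gD_jf-fD_jg)\big].
$$
Since $\xi\neq\xi'$, each square bracket is a smooth periodic function times a product of factors $|\sin\frac12(t_k-t_l)|^a$ with $a=2\theta$ or $a=2/\theta$. As $a>0$, the bracket is absolutely continuous in $t_j$, and its derivative is integrable over the torus. Each term on the right thus integrates to zero.
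\end{proof}

The theorem now follows by comparing boxes.

\begin{theorem}[Atai, Halln\"as and Langmann \cite{AHL19}]\label{Thm:orth}
Let $\theta>0$ and $0<\xi<\xi'$. For all $\lambda,\mu\in H_{n,m}$,
$$
\langle SP_\lambda,SP_\mu\rangle'_{n,m,\theta}=\delta_{\lambda\mu}N_{n,m}(\lambda;\theta).
$$
Here $N_{n,m}(\lambda;\theta)=0$ if $(m^n)\not\subseteq\lambda$, and otherwise
\begin{equation}\label{norm}
N_{n,m}(\lambda;\theta)=N_n(e(\lambda);\theta)\,N_m(s(\lambda);1/\theta)\,\frac{b_{e(\lambda)}(\theta)\,b_{s(\lambda)}(1/\theta)}{b_\lambda(\theta)}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\lambda\neq\mu$ and $G_{\lambda\mu}\neq0$. By Lemma \ref{Lemma:tri}, $|\lambda|=|\mu|$, so $\lambda\setminus\mu$ and $\mu\setminus\lambda$ contain the same positive number of boxes. By \eqref{order}, a box $(j,k)\in\lambda\setminus\mu$ has $j>n$, and then $k\leq m$ because $\lambda\in H_{n,m}$. Likewise, a box $(j,k)\in\mu\setminus\lambda$ has $k>m$, and then $j\leq n$ because $\mu\in H_{n,m}$. Hence
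$$
k-\theta j<m-\theta n\ \text{ on }\lambda\setminus\mu,\qquad k-\theta j>m-\theta n\ \text{ on }\mu\setminus\lambda.
$$
By \eqref{E}, this gives $E_\lambda<E_\mu$, contradicting Proposition \ref{Prop:sym}.

For $\lambda=\mu$, the conditions \eqref{order} require $(m^n)\subseteq\lambda$, so the norm vanishes otherwise. When $(m^n)\subseteq\lambda$, substituting \eqref{extreme} in \eqref{diag} gives \eqref{norm}.
\end{proof}

The other properties of the product established in \cite{AHL19} are immediate.

\begin{corollary}
On the span of the super-Jack polynomials, \eqref{prod} defines one and the same form for all radii $\xi\neq\xi'$. This form is Hermitian and positive semi-definite, and its kernel is spanned by the $SP_\lambda$ with $(m^n)\not\subseteq\lambda$.
\end{corollary}

\begin{proof}
For $\xi<\xi'$, the Gram matrix is diagonal and independent of the radii, and \eqref{norm} is positive. The substitution $x\mapsto x^{-1}$ preserves the weight and the Haar measure. It turns $G_{\lambda\mu}$ for the radii $(\xi,\xi')$ into $G_{\mu\lambda}$ for the radii $(1/\xi,1/\xi')$, which settles the case $\xi>\xi'$.
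\end{proof}

\section{Concluding remarks}\label{sec4}
The argument shows which feature of the weight function is responsible for which part of the theorem. Lemma \ref{Lemma:tri} remains true if $\prod_{j,k}(1-z_j/w_k)^{-2}$ in \eqref{fact} is replaced by any absolutely convergent power series in the ratios $z_j/w_k$ that is symmetric in $z$ and in $w$ and has constant term $1$. The norms, and the condition $(m^n)\subseteq\lambda$, thus come from the other factors in \eqref{fact}. The exponent $-2$ enters only in Proposition \ref{Prop:sym}.

The higher quantum integrals now come after orthogonality rather than before it. Any operator that acts diagonally on the super-Jack polynomials with real eigenvalues is symmetric by Theorem \ref{Thm:orth}. By \cite[Section 6]{SV05}, this applies to the integrals constructed in \cite{SV04}, so one recovers the Hilbert space interpretation in \cite[Section 4]{AHL19}.

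\end{document}
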